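\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\scut}{scut}

\begin{document}

\title{The cutting number and $1$-connected sums of handlebody-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that the cutting number of handlebody-knots is not additive
under $1$-connected sum: a sum of two irreducible handlebody-knots can
have cutting number three while one summand has arbitrarily large
cutting number.
We also show that additivity is restored by adding trivial handles, and
that it holds without them for summands of genus at most two.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

By a \textit{handlebody-knot} we mean a submanifold of $S^3$ which is
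homeomorphic to a handlebody.
One can make a handlebody-knot $H$ trivial either by attaching
$1$-handles or by cutting along meridian disks.
The least number of $1$-handles needed is the tunnel number, and the
least number of disks needed is the \textit{cutting number} $\cut(H)$.
Murao \cite{Murao} studied these two invariants together.
He bounded them from below by using the colorings by $G$-families of
quandles of \cite{IIJO}, and constructed handlebody-knots with arbitrary
tunnel number and cutting number.

The $1$-connected sum $H_1\natural H_2$ is obtained by placing $H_1$ and
$H_2$ on the two sides of a sphere and gluing them along a disk in the
sphere.
Whether geometric invariants of handlebody-knots are additive under this
operation is the subject of Section~3 of the problem list
\cite{Ohtsuki}.
The tunnel number is additive, since the Heegaard genus is additive under
boundary connected sum \cite{CassonGordon}.
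For the effect of trivial summands on the unknotting number, see Akimoto
\cite{Akimoto}.
The cutting number is clearly subadditive, and, as far as we know, its
additivity has remained undecided.

In this paper, we settle the additivity problem for the cutting number.
For every integer $a\geq2$, we construct irreducible handlebody-knots
$H_1$ and $H_2$ such that
\[ \cut(H_1)=a,\qquad\cut(H_2)=1,\qquad\cut(H_1\natural H_2)=3 \]
(Theorem~\ref{thm:nonadditive}).
Thus additivity fails by an arbitrarily large amount, and the cutting
number of a sum gives no upper bound for that of a summand.

We also find the formula which replaces additivity.
The \textit{stable cutting number} of $H$ is the least cutting number of
a sum of $H$ and a trivial handlebody-knot.
We prove that it is additive (Theorem~\ref{thm:additive}), and deduce the
inequality
\[ \cut(H_1\natural\cdots\natural H_n)
\geq\sum_{i=1}^n\min\{\cut(H_i),2\}, \]
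in which the constant $2$ is best possible.
In particular, a sum of $n$ nontrivial handlebody-knots has cutting
number at least $n$, and the cutting number is additive for summands of
genus at most two.

Our method is to regard a handlebody-knot as one side of a Heegaard
splitting of a submanifold of $S^3$.
This correspondence was used by Kurihara \cite{Kurihara} to define
invariants of surfaces in $S^3$.
The additivity theorem rests on Casson and Gordon's version
\cite{CassonGordon} of Haken's lemma.
The examples come from a Heegaard splitting of a knot exterior which is
unstabilized but far from minimal.
We obtain it from the twisting construction of Casson and Gordon (see
\cite{LustigMoriah,MoriahSchultens}), and we compute the cutting number
with Bachman's uniqueness theorem \cite{Bachman}.

Section~\ref{sec:Heegaard} collects the definitions and the facts on
Heegaard splittings that we need.
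We prove the additivity of the stable cutting number in
Section~\ref{sec:stable}.
We construct the knot exterior in Section~\ref{sec:exterior} and the
counterexamples in Section~\ref{sec:nonadditivity}.
In Section~\ref{sec:applications}, we prove the above inequality and show
that the exterior and the cocycle invariants of finite $G$-families of
quandles do not determine the cutting number.

\section{Heegaard handlebodies}
\label{sec:Heegaard}

We work in the piecewise linear category, and $N(\cdot)$ denotes a
regular neighborhood.
For a $3$-dimensional submanifold $M$ of $S^3$, we put
$E(M)=\overline{S^3-M}$.
For a link or a surface $L$, we put $E(L)=E(N(L))$.
We denote by $M|D$ the manifold $\overline{M-N(D)}$ obtained by cutting
$M$ along $D$.

Handlebody-knots are considered up to ambient isotopy, and we allow genus
zero.
A handlebody-knot $H$ is \textit{trivial} if $E(H)$ is a handlebody, or
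equivalently if $\pi_1(E(H))$ is free.
By \cite{Waldhausen}, there is a unique trivial handlebody-knot $O_k$ of
genus $k$.
A handlebody-knot is \textit{irreducible} if it is not a $1$-connected
sum of two handlebody-knots of positive genus.

A \textit{meridian disk} of $H$ is a properly embedded essential disk,
separating or not.
A \textit{constituent} of $H$ is a handlebody-knot $V$ obtained by
cutting $H$ along $k\geq0$ disjoint meridian disks whose union does not
separate $H$.
Then $k=g(H)-g(V)$, where $g$ denotes the genus.
We always shrink $V$ into the interior of $H$.
Then a handlebody $V$ of positive genus in $H$ is a constituent if and
only if $\overline{H-V}$ is a compression body with positive boundary
$\partial H$.
Following \cite{Murao}, we put
\[ \cut(H)=\min\{g(H)-g(V)\,|\,\text{$V$ is a trivial constituent of $H$}\}. \]
We have $\cut(H)\leq g(H)$, since a ball is a trivial constituent.
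The definition also gives
\begin{align}
\cut(H_1\natural H_2)&\leq\cut(H_1)+\cut(H_2), \label{eq:subadditive} \\
\cut(H)&\leq\cut(H')+g(H)-g(H') \label{eq:constituent}
\end{align}
for any constituent $H'$ of $H$.
We note that each component of $H|D$ is a constituent of $H$ for any
properly embedded disk $D$.

A \textit{domain} is a compact connected $3$-dimensional submanifold $M$
of $S^3$.
Every component of $E(M)$ has connected boundary, since every closed
surface in $S^3$ is separating.
A \textit{Heegaard handlebody} of $M$ is a handlebody $H$ in the interior
of $M$ such that $M$ is obtained from $N(H)$ by attaching $2$-handles and
$3$-handles.
When $\partial M$ has no sphere components, this means that
$\overline{M-H}$ is a compression body with negative boundary
$\partial M$.
We denote by $g(M)$ the least genus of a Heegaard handlebody of $M$.
A Heegaard handlebody is a handlebody-knot, since it lies in $S^3$.

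Let $E(M)=E_1\sqcup\cdots\sqcup E_r$, where each $E_i$ is a union of
components, and put $M_i=E(E_i)$.
We write $M=M_1\#\cdots\#M_r$ if $E_1,\ldots,E_r$ lie in the interiors of
mutually disjoint balls.
In this case $M$ is the connected sum of the domains $M_i$.
If $H_i$ is a Heegaard handlebody of $M_i$, then the connected sum of the
splittings shows that $H_1\natural\cdots\natural H_r$ is a Heegaard
handlebody of $M$.

The following facts are classical; see also \cite{Scharlemann}.
The first is the Reidemeister--Singer theorem, and the third is contained
in \cite[Lemma~1.1]{CassonGordon}.

\begin{theorem}[\cite{CassonGordon,Haken}] \label{thm:classical}
\begin{itemize}
\item[(1)]
Every domain $M$ has a Heegaard handlebody.
If $H$ is one, then so is its stabilization $H\natural O_1$.
If $H'$ is another, then $H\natural O_k$ and $H'\natural O_l$ are
equivalent for some $k$ and $l$.
\item[(2)]
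We have $g(M_1\#\cdots\#M_r)=g(M_1)+\cdots+g(M_r)$.
\item[(3)]
Let $C\cup_\Sigma W$ be a Heegaard splitting of a compact orientable
$3$-manifold.
If an essential circle in $\partial_-C$ bounds a disk in the manifold,
then it bounds a disk which meets $\Sigma$ in a single circle and misses
a complete disk system of $C$.
\end{itemize}
\end{theorem}

\begin{lemma} \label{lem:join}
Let $D$ be a properly embedded disk in a domain $M$.
Choose a Heegaard handlebody of each component of $M|D$.
Then $M$ has a Heegaard handlebody $H$ such that $D\cap H$ is a disk and
$H|D$ is isotopic in $M|D$ to the union of the chosen handlebodies.
\end{lemma}

\begin{proof}
The domain $M$ is obtained from the chosen handlebodies by attaching
$2$-handles, $3$-handles, and then the $1$-handle $N(D)$.
We slide the feet of the $1$-handle off the $2$-handles and attach it
first.
\end{proof}

\begin{lemma} \label{lem:disk}
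Let $M$ be a domain such that $\partial M$ is non-empty and has no sphere
components.
Let $H$ be a Heegaard handlebody of $M$, and $V$ a constituent of $H$.
\begin{itemize}
\item[(1)]
Suppose that an essential circle $\gamma\subset\partial M$ bounds a disk
in $M-V$.
Then, after an isotopy of $V$ in $H$, it bounds a disk $D\subset M-V$
with the following properties.
The set $D\cap H$ is a meridian disk of $H$.
Each component of $M|D$ contains exactly one component of $H|D$, as a
Heegaard handlebody.
The handlebody $V$ is a constituent of the component of $H|D$ containing
it.
\item[(2)]
If $V$ is trivial and $\partial M$ is incompressible in $E(M)$, then such
a circle $\gamma$ exists.
\end{itemize}
\end{lemma}

\begin{proof}
\begin{itemize}
\item[(1)]
We put $C=\overline{M-H}$ and $W=\overline{H-V}$.
When $V$ is a ball, we put $W=H$ instead, and move $V$ off $D$ at the
end.
Let $D$ be the disk given by Theorem~\ref{thm:classical}~(3).
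Then $D\cap C$ is an annulus and $D\cap W$ is a disk.
This disk is a meridian disk of $H$, since $\partial_-C$ is
incompressible in $C$.
The annulus lies in the product $\partial M\times[0,1]$ obtained by
cutting $C$ along the complete disk system.
It is incompressible and joins the two ends of the product, and hence it
is isotopic to a vertical annulus.
Therefore $M|D$ is obtained from $N(H|D)$ by attaching the $2$-handles
and $3$-handles of $C$.
The last property holds because cutting the compression body $W$ along a
disk yields compression bodies.
\item[(2)]
The surface $\partial M$ divides $E(V)$ into $E(M)$ and $\overline{M-V}$.
If it were incompressible on both sides, then the free group
$\pi_1(E(V))$ would contain the fundamental group of a closed surface of
positive genus.
\end{itemize}
\end{proof}

We say that two components of $E(M)$ are \textit{separated in $M$} if
they lie on different sides of a sphere in the interior of $M$.

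\begin{lemma} \label{lem:spheres}
Let $M$ be a domain.
\begin{itemize}
\item[(1)]
Let $T$ be a properly embedded disk or a union of disjoint spheres in
$M$.
If two components of $E(M)$ are separated in $M$, then they are separated
by a sphere in $M-T$.
\item[(2)]
Let $E(M)=E_1\sqcup\cdots\sqcup E_r$.
If any two components belonging to different $E_i$ are separated in $M$,
then $M=E(E_1)\#\cdots\#E(E_r)$.
\end{itemize}
\end{lemma}

\begin{proof}
\begin{itemize}
\item[(1)]
Take a separating sphere $S$ transverse to $T$.
If $S\cap T\neq\emptyset$, we compress $S$ along an innermost disk of
$T$.
By counting intersections modulo $2$ with an arc joining the two
components, we see that one of the two resulting spheres still separates
them.
It meets $T$ in fewer circles.
\item[(2)]
By using (1) repeatedly, we find a finite union $T$ of disjoint spheres
in $M$ such that each component $R$ of $S^3-T$ meets at most one $E_i$.
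We may assume that $T\neq\emptyset$.
The set $R\cap M$ is connected, since each component of $E(M)$ has
connected boundary.
We join the boundary spheres of $R$ by a tree in $R\cap M$, and remove
from $R$ a neighborhood of the spheres and the tree.
What remains is a ball containing $R\cap E(M)$.
Finally, for each $i$, we join the balls meeting $E_i$ by thin tubes to
form a single ball.
\end{itemize}
\end{proof}

\section{A stable cutting number}
\label{sec:stable}

By \eqref{eq:subadditive}, the sequence $\cut(H\natural O_k)$ is
non-increasing in $k$.
We define the \textit{stable cutting number} of a handlebody-knot $H$ by
\[ \scut(H)=\min_{k\geq0}\cut(H\natural O_k). \]
For a domain $M$, we define $\scut(M)$ to be the least cutting number of
a Heegaard handlebody of $M$.
By Theorem~\ref{thm:classical}~(1), we have $\scut(M)=\scut(H)$ for every
Heegaard handlebody $H$ of $M$.
In particular, the two definitions agree when $M$ is a handlebody.

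\begin{lemma} \label{lem:scut}
Let $M$ be a domain, and $D$ a properly embedded disk in $M$.
\begin{itemize}
\item[(1)]
Attaching a $2$-handle or a $3$-handle to $M$ in $S^3$ does not change
$\scut(M)$.
\item[(2)]
If $M|D$ is connected, then $\scut(M)\leq\scut(M|D)+1$.
\item[(3)]
If $M|D=M'\sqcup M''$, then $\scut(M)\leq\scut(M')+g(M'')$.
\item[(4)]
We have $\scut(M)\leq g(M)$ and
$\scut(M_1\#\cdots\#M_r)\leq\sum_i\scut(M_i)$.
\item[(5)]
A Heegaard handlebody of $M$ is trivial if and only if every component of
$E(M)$ has free fundamental group.
In particular, $\scut(H)=0$ if and only if $H$ is trivial.
\end{itemize}
\end{lemma}

\begin{proof}
A Heegaard handlebody of $M$ is also one of the enlarged domain, which
gives (1).
We have (2) and (3) by Lemma~\ref{lem:join} and \eqref{eq:constituent},
and (4) by $\cut(H)\leq g(H)$ and \eqref{eq:subadditive}.
For a Heegaard handlebody $H$, the exterior $E(H)$ is obtained from
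$E(M)$ by adding $0$-handles and $1$-handles.
Hence $\pi_1(E(H))$ is the free product of a free group and the groups of
the components of $E(M)$, which gives (5).
\end{proof}

\begin{proposition} \label{prop:additive}
Let $H$ be a Heegaard handlebody of a domain $M=M_1\#\cdots\#M_r$.
Then
\[ \cut(H)\geq\scut(M_1)+\cdots+\scut(M_r). \]
\end{proposition}

\begin{proof}
We put $\nu(M)=\sum_F(3g(F)^2+1)$, where $F$ runs over the components of
$\partial M$.
This number decreases when we compress $\partial M$ along an essential
circle or delete a sphere component.
We use induction on the pair $(g(H),\nu(M))$ in the lexicographic order,
treating all decompositions of $M$ at the same time.
If $\partial M=\emptyset$, then the right-hand side is zero.
We assume that $\partial M\neq\emptyset$, and put $E_i=E(M_i)$.

Not being separated in $M$ is an equivalence relation on the components
of $E(M)$, and each $E_i$ is a union of equivalence classes.
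By Lemma~\ref{lem:spheres}~(2), the classes give a decomposition of $M$
and of each $M_i$.
By Lemma~\ref{lem:scut}~(4), it is sufficient to prove the inequality for
this finer decomposition.
Hence we assume that each $E_i$ is a single class.

Suppose that $E(M)$ has a ball component or contains a compressing disk
for $\partial M$, say in $E_1$.
We attach the corresponding $3$-handle or $2$-handle to $M$ and to $M_1$,
and obtain domains $M^*$ and $M_1^*$.
Then $H$ is a Heegaard handlebody of $M^*=M_1^*\#M_2\#\cdots\#M_r$, and
$\nu(M^*)<\nu(M)$.
The inequality follows from the induction hypothesis and
Lemma~\ref{lem:scut}~(1).

We may therefore assume that $\partial M$ has no sphere components and is
incompressible in $E(M)$.
Let $V$ be a trivial constituent of $H$ with $g(H)-g(V)=\cut(H)$, and let
$D$ be a disk given by Lemma~\ref{lem:disk}.
Let $Z_0$ be the component of $E(M)$ containing $\partial D$.
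We may assume that $Z_0\subset E_1$.
Then $D$ is also properly embedded in $M_1$.
It separates $M_1$ if and only if it separates $M$, since each component
of $E_2\sqcup\cdots\sqcup E_r$ is attached to $M$ along a connected
surface disjoint from $D$.

\medskip
\noindent\textit{Case 1: $D$ is non-separating.}
The exterior of $M|D$ is obtained from $E(M)$ by replacing $Z_0$ with
$Z_0\cup N(D)$.
By Lemma~\ref{lem:spheres}, we have
\[ M|D=(M_1|D)\#M_2\#\cdots\#M_r. \]
The handlebody $H|D$ is a Heegaard handlebody of $M|D$ of genus $g(H)-1$,
and it has $V$ as a constituent.
By the induction hypothesis and Lemma~\ref{lem:scut}~(2), we have
\begin{align*}
\cut(H)&\geq1+\cut(H|D) \\
&\geq1+\scut(M_1|D)+\sum_{i\geq2}\scut(M_i)\geq\sum_i\scut(M_i).
\end{align*}

\noindent\textit{Case 2: $D$ is separating.}
We write
\[ H|D=H'\sqcup H'',\quad M|D=M'\sqcup M'',\quad M_1|D=M_1'\sqcup M_1'' \]
so that $V\subset H'\subset M'\subset M_1'$.
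The component $Z_0$ meets both $M'$ and $M''$, and any other component of
$E(M)$ meets exactly one of them.
A sphere in $M''$ cannot separate two components which meet $M'$.
Hence Lemma~\ref{lem:spheres}~(1) gives the following.
\begin{itemize}
\item[($*$)]
Two components of $E(M)$ which meet $M'$ and belong to different $E_i$
are separated by a sphere in $M'$.
The same holds for $M''$.
\end{itemize}

We claim that, for $i\geq2$, the set $E_i$ meets only one of $M'$ and
$M''$.
Suppose that it has a component $Z'$ meeting $M'$ and a component $Z''$
meeting $M''$.
By ($*$), a sphere in $M'$ separates $Z'$ from $Z_0$.
This sphere misses the connected set $Z_0\cup M''\cup Z''$, and so it
separates $Z'$ from $Z''$.
This is impossible, since $E_i$ is a single class.

Let $I'$ (resp.~$I''$) be the set of $i\geq2$ such that $E_i$ meets $M'$
(resp.~$M''$).
Then $E(M')$ is the disjoint union of $E(M_1')$ and the $E_i$ with
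$i\in I'$.
Every component of $E(M_1')$ contains a component of $E_1$ which meets
$M'$.
By ($*$) and Lemma~\ref{lem:spheres}~(2), $M'$ is the sum of $M_1'$ and
the $M_i$ with $i\in I'$.
In the same way, $M''$ is the sum of $M_1''$ and the $M_i$ with
$i\in I''$.
We have $g(H')<g(H)$, since $D\cap H$ is a meridian disk.
By the induction hypothesis, Theorem~\ref{thm:classical}~(2) and
Lemma~\ref{lem:scut}~(3), (4), we obtain
\begin{align*}
\cut(H)&=g(H')-g(V)+g(H'') \\
&\geq\cut(H')+g(M'') \\
&\geq\scut(M_1')+\sum_{i\in I'}\scut(M_i)+g(M_1'')+\sum_{i\in I''}g(M_i) \\
&\geq\sum_i\scut(M_i).
\end{align*}
\end{proof}

\begin{theorem} \label{thm:additive}
For any handlebody-knots $H_1,\ldots,H_n$, we have
\[ \scut(H_1\natural\cdots\natural H_n)=\scut(H_1)+\cdots+\scut(H_n). \]
\end{theorem}

\begin{proof}
We move $E(H_1),\ldots,E(H_n)$ by ambient isotopies into disjoint balls.
The exterior of their union is a domain $H_1\#\cdots\#H_n$, and
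$H_1\natural\cdots\natural H_n$ is a Heegaard handlebody of it.
The equality follows from Proposition~\ref{prop:additive} and
Lemma~\ref{lem:scut}~(4).
\end{proof}

\section{A knot exterior}
\label{sec:exterior}

A Heegaard surface is \textit{strongly irreducible} if any two essential
disks on opposite sides of it intersect.
A strongly irreducible Heegaard surface of genus at least two is
unstabilized.
A closed $3$-manifold with such a surface is irreducible \cite{Haken} and
is not $S^3$ \cite{Waldhausen}.

\begin{proposition} \label{prop:exterior}
For every $m\geq2$, there are a nontrivial knot exterior $P\subset S^3$
with $g(P)=2$, a Heegaard handlebody $A$ of $P$ of genus $2m$, and a Dehn
filling $\widehat{P}$ of $P$ in which $\partial A$ is strongly
irreducible.
\end{proposition}

We state the two theorems used in the proof.
The second is due to Casson and Gordon, and is proved in the appendix of
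\cite{MoriahSchultens}.

\begin{theorem}[{\cite[Corollary~2.4]{Gabai}}] \label{thm:Gabai}
Let $K\cup J$ be a hyperbolic link, and $F\subset E(K\cup J)$ a Thurston
norm minimizing surface disjoint from $\partial N(J)$.
Then $F$ remains norm minimizing in all but at most one of the Dehn
fillings along $\partial N(J)$.
\end{theorem}

\begin{theorem}[{see \cite[Theorem~1.3]{LustigMoriah}}] \label{thm:twist}
Let $K$ be a knot on a Heegaard surface $\Sigma$ of $S^3$ such that
$\Sigma-K$ is incompressible in both handlebodies.
If we reglue the handlebodies by the $n$th power of the Dehn twist along
$K$, where $|n|\geq6$, then the resulting Heegaard splitting is strongly
irreducible.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:exterior}]
Let $L$ be the plat closure of the pure $4$-braid
\[ (\sigma_2^2\sigma_1^2\sigma_2^{-2}\sigma_1^2)^{m-1}
\sigma_2^2\sigma_1^2\sigma_2^{-2}. \]
It is a $2$-bridge link with linking number zero.
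Let $J$ be the component formed by the first and second strings, and $K$
the component formed by the third and fourth strings.
Both are trivial knots.
We draw the third and fourth strings as vertical segments, and let $D_0$
be the flat disk between them, so that $\partial D_0=K$.
In each factor $\sigma_2^{\pm2}$ the second string goes once around the
third and pierces $D_0$ once.
Thus $J$ meets $D_0$ in points $p_1,\ldots,p_{2m}$, ordered by height,
with alternating signs.
For $1\leq i<2m$, let $\alpha_i$ be the subarc of the second string from
$p_i$ to $p_{i+1}$, and let $\alpha_0$ be the rest of $J$.
The arcs with odd index have their ends on one side of $D_0$, and those
with even index on the other side.
By tubing $D_0$ along the arcs with odd index, we obtain a Seifert
surface $F$ of genus $m$ for $K$ which is disjoint from $J$.
We put $A=N(F)\cong F\times[0,1]$, a handlebody of genus $2m$, and regard
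$K$ as the curve $\partial F\times\{1/2\}$ on $\partial A$.

We first show that $A$ is a Heegaard handlebody of $E(J)$.
By using the height function, we identify the ball $B=E(D_0)$ with
$D^2\times[0,1]$.
Sliding the ends of $\alpha_0$ to the top and the bottom of $B$ and
applying a level-preserving isotopy, we make $\alpha_0$ the axis
$\{0\}\times[0,1]$.
The other arcs are monotone and occupy disjoint intervals of levels, so
the radial projection from the axis moves them simultaneously into
$\partial B$.
Hence $\alpha_0,\ldots,\alpha_{2m-1}$ form a trivial tangle in $B$.
Let $B_0$ be the exterior in $B$ of the arcs with odd index.
Then $B_0$ is a handlebody, in which the arcs with even index are
parallel into the boundary along disjoint disks.
The exterior $E(A)$ is obtained from $B_0$ by attaching the insides of
the tubes as $1$-handles, and so it is a handlebody.
The knot $J$ is the union of the arcs with even index and the cores of
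these $1$-handles.
Joining the disks of parallelism by one band in each $1$-handle, we see
that $J$ is parallel in $E(A)$ to a simple closed curve on $\partial A$
which meets the cocore of each $1$-handle once.
Therefore $J$ is a core of $E(A)$, that is, $\overline{E(A)-N(J)}$ is a
compression body.

Next we show that $F$ is norm minimizing in $E(L)$.
Let $\phi_K,\phi_J$ be the basis of $H^1(E(L);\mathbb{Z})$ dual to the
meridians.
Our braid consists of $4m-1$ full twists.
Hence $L$, suitably oriented, bounds a linear plumbing of $4m-1$ Hopf
bands \cite[Chapter~12]{BurdeZieschang}.
This surface has Euler characteristic $2-4m$.
It is a fiber \cite{Stallings}, and so it is norm minimizing
\cite{Thurston}.
The two components of a $2$-bridge link are interchanged by a
homeomorphism of $S^3$, so that $\|\phi_K\|=\|\phi_J\|$.
For a suitable sign, we have
\[ 4m-2=\|\phi_K\pm\phi_J\|\leq2\|\phi_K\|. \]
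Since $F$ is dual to $\phi_K$ and $-\chi(F)=2m-1$, it is norm minimizing.

The link $L$ is non-split, since it is fibered.
It is not a $(2,2k)$-torus link, since its linking number is zero.
Hence it is hyperbolic \cite{Menasco}.
As $K$ is a trivial knot, $F$ is not norm minimizing after the meridional
filling of $J$.
By Theorem~\ref{thm:Gabai}, it is norm minimizing after the
$(+1)$-filling.
The $(+1)$-surgery on $J$ yields $S^3$ again.
In this new $3$-sphere, $\partial A$ is a Heegaard surface and $F$ is an
incompressible Seifert surface.
Hence $\partial A-K$ is incompressible in both handlebodies.
We reglue them by the sixth power of the Dehn twist along $K$, and call
the resulting manifold $\widehat{P}$.
By Theorem~\ref{thm:twist}, $\partial A$ is strongly irreducible in
$\widehat{P}$.

Let $P$ be the manifold obtained from $E(J)$ by the same regluing.
Then $A$ is a Heegaard handlebody of $P$, and $\widehat{P}$ is a Dehn
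filling of $P$.
The regluing is a $(\pm1/6)$-surgery on $K$, because $\partial A$ gives
$K$ its Seifert framing.
Since $K$ is trivial in the original $3$-sphere, $P$ is a knot exterior
in $S^3$.
Since $P$ is a Dehn filling of the exterior of a $2$-bridge link, we have
$g(P)\leq2$.
The manifold $\widehat{P}$ is a homology sphere other than $S^3$, so it
is not a Dehn filling of a solid torus.
Thus $P$ is a nontrivial knot exterior, and $g(P)=2$.
\end{proof}

\section{Non-additivity}
\label{sec:nonadditivity}

We use the following two theorems.
The first assertion of Theorem~\ref{thm:Bachman} is Gordon's conjecture,
which was also proved in \cite{QiuScharlemann}.
The second is a special case of Bachman's theorem that an unstabilized
Heegaard splitting is a connected sum of splittings of prime manifolds in
a unique way.

\begin{theorem}[\cite{Bachman}] \label{thm:Bachman}
For $i=1,2$, let $\Sigma_i$ be an unstabilized Heegaard surface of a
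closed orientable irreducible $3$-manifold $Q_i\neq S^3$.
Then $\Sigma_1\#\Sigma_2$ is unstabilized.
If it is isotopic in $Q_1\#Q_2$ to $\Sigma_1'\#\Sigma_2'$, where
$\Sigma_i'$ is a Heegaard surface of $Q_i$, then
$\{g(\Sigma_1'),g(\Sigma_2')\}=\{g(\Sigma_1),g(\Sigma_2)\}$.
\end{theorem}

\begin{theorem}[\cite{Myers}] \label{thm:Myers}
In a compact connected orientable $3$-manifold with no sphere boundary
components, every properly embedded arc is homotopic, relative to its
ends, to an arc whose exterior is irreducible and has incompressible
boundary.
\end{theorem}

For $i=1,2$, let $P_i$ be a nontrivial knot exterior, and $A_i$ a
Heegaard handlebody of $P_i$.
We assume that $P_i$ has an irreducible Dehn filling
$\widehat{P}_i\neq S^3$ in which $\partial A_i$ is unstabilized.
We move $P_1$ and $P_2$ into disjoint balls in $S^3$.
By Theorem~\ref{thm:Myers}, there is an arc $\tau\subset E(P_1\sqcup P_2)$
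from $\partial P_1$ to $\partial P_2$ such that the boundary of the domain
\[ M=P_1\cup N(\tau)\cup P_2 \]
is incompressible in $E(M)$.
Let $\Delta$ be the cocore of the $1$-handle $N(\tau)$.
Let $H$ be the Heegaard handlebody of $M$ obtained from $A_1$ and $A_2$
by Lemma~\ref{lem:join}.

\begin{proposition} \label{prop:example}
The handlebody-knot $H$ is irreducible, and we have
\[ \cut(H)=\min\{g(A_1),g(A_2)\},\qquad
\scut(H)=\min\{g(P_1),g(P_2)\}. \]
\end{proposition}

\begin{proof}
Since $E(P_i)$ is a solid torus, $A_i$ is trivial and $\scut(P_i)=0$ by
Lemma~\ref{lem:scut}~(5).
Both $A_1$ and $A_2$ are constituents of $H$, which gives the inequality
$\leq$ for $\cut(H)$.
The inequality $\leq$ for $\scut(H)=\scut(M)$ follows from
Lemma~\ref{lem:scut}~(3).

We recall why every compressing disk $D$ for $\partial M$ in $M$ is
isotopic to $\Delta$.
The manifold $M$ is irreducible, since $E(M)$ is connected.
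We isotope $D$ to minimize the number of components of $D\cap\Delta$.
Then $D\cap\Delta$ contains no circles.
Suppose that it contains an arc.
An outermost arc on $D$ cuts off a disk in a component of $M$ cut along
$\Delta$, which we identify with $P_i$.
The boundary of this disk bounds a disk in the incompressible torus
$\partial P_i$.
Hence $\partial D$ and $\partial\Delta$ form a bigon in $\partial M$, and
the arc can be removed by an isotopy, a contradiction.
Thus $D$ lies in some $P_i$, and $\partial D$ bounds a disk in
$\partial P_i$.
This disk contains $\Delta$, since $\partial D$ is essential in
$\partial M$.
By irreducibility, $D$ is parallel to $\Delta$.

Let $H_0$ be any Heegaard handlebody of $M$, and $V$ a trivial
constituent of $H_0$ with $g(H_0)-g(V)=\cut(H_0)$.
Let $D$ be a disk given by Lemma~\ref{lem:disk}.
Since $D$ is isotopic to $\Delta$, we have $H_0|D=H'\sqcup H''$, where
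$H'$ and $H''$ are Heegaard handlebodies of copies of $P_1$ and $P_2$ in
some order.
We may assume that $V$ is a constituent of $H'$.
Then
\begin{equation} \label{eq:lower}
\cut(H_0)=g(H')-g(V)+g(H'')\geq g(H'').
\end{equation}
In particular, $\scut(M)\geq\min\{g(P_1),g(P_2)\}$.

Now let $H_0=H$.
We attach a $2$-handle to $M$ along $\partial\Delta$, as an abstract
manifold, and fill the two boundary tori as in $\widehat{P}_1$ and
$\widehat{P}_2$.
We obtain $\widehat{M}=\widehat{P}_1\#\widehat{P}_2$, in which
$\partial H$ is the Heegaard surface $\partial A_1\#\partial A_2$.
The summing sphere meets $M$ in $\Delta$.
An isotopy of $M$ taking $\Delta$ to $D$ extends to $\widehat{M}$, and it
takes the summing sphere to a sphere which meets $M$ in $D$.
This sphere meets $\partial H$ in a single circle.
Hence it expresses $\partial H$ as a connected sum of Heegaard surfaces
of $\widehat{P}_1$ and $\widehat{P}_2$, whose genera are $g(H')$ and
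$g(H'')$ in some order.
By Theorem~\ref{thm:Bachman}, $g(H'')$ is equal to $g(A_1)$ or $g(A_2)$.
By \eqref{eq:lower}, we have $\cut(H)\geq\min\{g(A_1),g(A_2)\}$.

Finally, suppose that $H$ is not irreducible.
Then an essential separating circle in $\partial H$ bounds disks in both
$H$ and $E(H)$.
The surface $\partial M$ is incompressible in $E(M)$ and in the
compression body $\overline{M-H}$.
By an innermost disk argument, the circle bounds a disk in
$\overline{M-H}$.
We obtain a sphere in $M$ which meets $\partial H$ in one essential
circle.
It bounds a ball in $M$, and so $\partial H$ is stabilized in $M$ by
\cite{Waldhausen}.
Then it is stabilized in $\widehat{M}$, which contradicts
Theorem~\ref{thm:Bachman}.
\end{proof}

\begin{theorem} \label{thm:nonadditive}
Let $a\geq2$ be an integer.
\begin{itemize}
\item[(1)]
There is an irreducible handlebody-knot $H_1$ such that $\cut(H_1)=a$ and
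$\cut(H_1\natural O_k)=2$ for all sufficiently large $k$.
\item[(2)]
There is an irreducible handlebody-knot $H_2$ such that $\cut(H_2)=1$ and
$\cut(H_1\natural H_2)=3$.
\end{itemize}
In particular, the cutting number is not additive under $1$-connected
sum.
\end{theorem}

\begin{proof}
\begin{itemize}
\item[(1)]
We choose $m\geq2$ with $2m\geq a$, and take $P_1$, $A_1$ and
$\widehat{P}_1$ from Proposition~\ref{prop:exterior}.
Let $P_2$ be the exterior of the connected sum of $a-1$ trefoils.
This knot has an $a$-bridge presentation, so $P_2$ has a Heegaard
handlebody $A_2$ of genus $a$.
Let $\widehat{P}_2$ be the $0$-filling.
It fibers over the circle with fiber of genus $a-1$, and hence it is
irreducible and is not $S^3$.
Fox $3$-colorings of the summands give an epimorphism
\[ \pi_1(P_2)\to(\mathbb{Z}_3)^{a-1}\rtimes\mathbb{Z}_2, \]
where $\mathbb{Z}_2$ acts by $-1$.
It factors through $\pi_1(\widehat{P}_2)$, since the longitude lies in
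the second commutator subgroup.
A generating set of the target can be changed, without changing its size,
so that only one element lies outside $(\mathbb{Z}_3)^{a-1}$, and then
the other elements generate $(\mathbb{Z}_3)^{a-1}$.
Hence $\pi_1(\widehat{P}_2)$ has rank at least $a$.
It follows that $\partial A_2$ is unstabilized in $\widehat{P}_2$ and
that $g(P_2)=a$.
Proposition~\ref{prop:example} gives an irreducible handlebody-knot $H_1$
with $\cut(H_1)=\min\{2m,a\}=a$ and $\scut(H_1)=\min\{2,a\}=2$.
\item[(2)]
We fix $k\geq1$ with $\cut(H_1\natural O_k)=2$.
By Theorem~\ref{thm:Myers}, we can attach a $1$-handle to $O_k$ so that
the exterior of the resulting handlebody-knot $H_2$ has incompressible
boundary.
Then $H_2$ is nontrivial and irreducible, and $\cut(H_2)=1$.
Since $H_1\natural O_k$ is a constituent of $H_1\natural H_2$, we have
$\cut(H_1\natural H_2)\leq3$ by \eqref{eq:constituent}.
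By Theorem~\ref{thm:additive} and Lemma~\ref{lem:scut}~(5), we have
$\cut(H_1\natural H_2)\geq\scut(H_1)+\scut(H_2)=3$.
\end{itemize}
\end{proof}

\section{Applications}
\label{sec:applications}

We first show that trivial handles cannot bring the cutting number below
the value $2$ which appears in Theorem~\ref{thm:nonadditive}.

\begin{lemma} \label{lem:one}
For any handlebody-knot $H$, we have $\scut(H)\geq\min\{\cut(H),2\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:scut}~(5), it is sufficient to show that $\scut(H)=1$
implies $\cut(H)\leq1$.
Starting from $N(H)$, we attach $2$-handles along compressing disks in
the exterior and fill in ball components of the exterior, as long as
possible.
We obtain a domain $M$, with Heegaard handlebody $H$, whose boundary has
no sphere components and is incompressible in $E(M)$.
We have $\partial M\neq\emptyset$, since $H$ is nontrivial.

We claim that there is a non-separating disk $D_1\subset M$ with
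$\scut(M|D_1)=0$.
Take a Heegaard handlebody $H_0$ of $M$ which has a trivial constituent
$V$ of genus $g(H_0)-1$, and let $D$ be a disk given by
Lemma~\ref{lem:disk}.
If $D$ is non-separating, then $H_0|D$ is isotopic to $V$, and we put
$D_1=D$.
Otherwise we write $M|D=M'\sqcup M''$ with $V\subset M'$.
Comparing genera, we see that the component of $H_0|D$ in $M'$ is
isotopic to $V$ and that the component in $M''$ has genus one.
Since $\partial M''$ is non-empty and has no sphere components, $M''$ is
a solid torus.
Let $D_1$ be a meridian disk of $M''$ disjoint from $N(D)$.
Then $M|D_1$ is ambient isotopic to $M'$, and the claim follows.

The circle $\gamma=\partial D_1$ is non-separating in its component of
$\partial M$, for otherwise $D_1$ and a part of $\partial M$ would form a
non-separating closed surface in $S^3$.
We apply Lemma~\ref{lem:disk}~(1) to $H$ and $\gamma$, with a ball as the
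constituent, and obtain a disk $D_2$.
It is non-separating, and $H|D_2$ is a Heegaard handlebody of $M|D_2$.
The manifolds $E(M|D_1)$ and $E(M|D_2)$ are homeomorphic, since both are
obtained from $E(M)$ by attaching a $2$-handle along $\gamma$.
By Lemma~\ref{lem:scut}~(5), $H|D_2$ is trivial.
\end{proof}

\begin{theorem} \label{thm:bound}
For any handlebody-knots $H_1,\ldots,H_n$, we have
\[ \sum_{i=1}^n\min\{\cut(H_i),2\}
\leq\cut(H_1\natural\cdots\natural H_n)
\leq\sum_{i=1}^n\cut(H_i), \]
and the constant $2$ cannot be replaced by $3$.
In particular, the cutting number is additive if every summand has
cutting number at most two, for example if every summand has genus at
most two.
\end{theorem}

\begin{proof}
The first inequality follows from Theorem~\ref{thm:additive} and
Lemma~\ref{lem:one}, and the second from \eqref{eq:subadditive}.
Theorem~\ref{thm:nonadditive} with $a=3$ shows that the constant is best
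possible.
\end{proof}

Let $G$ be a finite group, $X$ a finite $G$-family of quandles, $Y$ a
finite $X$-set, and $\theta$ a $2$-cocycle, in the sense of \cite{IIJO}.
The cocycle invariant $\Phi_\theta(H)$ defined there is a finite
multiset.
It has one entry for each $X_Y$-coloring of a diagram of $H$, namely the
signed sum of the values of $\theta$ over the crossings.
In particular, it determines the number of colorings.

\begin{theorem} \label{thm:colorings}
For every $a\geq3$, there are handlebody-knots $H$ and $H^*$ of the same
genus with $\cut(H)=a$ and $\cut(H^*)=2$ such that $E(H)$ is homeomorphic
to $E(H^*)$ and $\Phi_\theta(H)=\Phi_\theta(H^*)$ for all $G$, $X$, $Y$
and $\theta$ as above.
\end{theorem}

\begin{proof}
Let $H\subset M$ be the handlebody-knot of genus $2m+a$ in the proof of
Theorem~\ref{thm:nonadditive}~(1).
Let $H^*$ be the Heegaard handlebody of $M$ obtained by
Lemma~\ref{lem:join} from a genus two Heegaard handlebody of $P_1$ and
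from $A_2\natural O_{2m-2}$.
Then $g(H^*)=g(H)$.
We have $\cut(H^*)=2$, since $A_2\natural O_{2m-2}$ is a trivial
constituent and $\scut(M)=2$.
Both exteriors are boundary connected sums of $E(M)$ and a handlebody of
genus $g(H)-2$.
By Theorem~\ref{thm:classical}~(1), $H\natural O_k$ and $H^*\natural O_k$
are equivalent for some $k$.

It remains to see the effect of a trivial handle on $\Phi_\theta$
(compare \cite{Kurihara}).
A diagram of $H\natural O_1$ is obtained from a diagram of $H$ by joining
a small loop to an arc with a new edge, and no crossing is added.
If the arc has the color $(x,g)$, then the coloring conditions force the
new edge to have the color $(x,e)$, where $e$ is the identity element,
and the loop to have a color $(x,h)$, where $h\in G$ is arbitrary.
The color of the region inside the loop is then determined.
Hence $\Phi_\theta(H\natural O_k)$ is obtained from $\Phi_\theta(H)$ by
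multiplying all multiplicities by $|G|^k$.
The same holds for $H^*$, and so $\Phi_\theta(H)=\Phi_\theta(H^*)$.
\end{proof}

\end{document}
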